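\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\GQ}{\Gamma_{\mathbb Q}}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\kk}{\mathbf k}
\newcommand{\Mg}{M^{\mathrm{gp}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}

\title{Log regular models of hyperelliptic curves over valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a henselian valued field of any rank and of residue characteristic not $2$. We show that a hyperelliptic curve $y^2=f(x)$, with a boundary containing the points $y=0$, can be given a log regular model over $O_K$ exactly when the roots of $f$ are defectless. We then read such a model off from the MacLane clusters of $f$. Over a maximal field we prove that every curve has a log regular model, in every residue characteristic. The base field is never extended.
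\end{abstract}

\maketitle

\section{Introduction}

In this paper we resolve the singularities of models of curves over valuation rings that need not be discrete. Over such rings the usual tool is semistable reduction, which requires an extension of the base field. We work over the given field.

\subsection{Overview}
Muselli \cite{Mus} constructs a regular model with strict normal crossings of any hyperelliptic curve over a complete discretely valued field of residue characteristic not $2$. His model has main components, indexed by MacLane clusters, and chains of $\PP^1$s, which resolve toric singularities. For a general value group these chains would be infinite, so one has to keep the toric singularities and ask for a \emph{log regular} model. In this form the theorem extends as follows.

\emph{Discreteness and completeness can be replaced by a necessary and sufficient condition on the roots of $f$. Over maximal fields, a model exists for every curve and in every residue characteristic.}

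\subsection{Main results}
Let $K$ be a henselian field with non-trivial valuation $v_K$, valuation ring $O_K$, maximal ideal $\m_K$, residue field $k$ and value group $\Gamma$. Put $\GQ=\Gamma\otimes\Q$ and extend $v_K$ to $\bar K$. A finite extension is \emph{defectless} if its degree is $ef$, and $K$ is \emph{defectless} if all its finite extensions are. The field $K$ is \emph{maximal} if it has no proper immediate extension, that is, none with the same $\Gamma$ and $k$. Complete discretely valued fields, higher local fields and Hahn series fields are maximal. Every valued field has a maximal immediate extension.

Curves are smooth, projective and geometrically connected. A \emph{model} of a curve $C$ is the normalisation $\X_t$ of $\PP^1_{O_K}$ in $K(C)$ along a non-constant function $t$. It need not be of finite type, just as the valuation ring of a ramified extension need not be finite over $O_K$.

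\begin{defn}\label{def:LR}
Let $\X$ be a model of $C$ and $D$ a finite set of closed points of $C$. For a closed point $z\in\X$ put $R=\cO_{\X,z}$. Let $M$ be the monoid of non-zero elements of $R$ that vanish at no point of $C\setminus D$ specialising to $z$, and let $I$ be the ideal generated by $M\setminus R^\times$. We call $\X$ a \emph{log regular model of $(C,D)$} if for every $z$:
\begin{enumerate}
\item[(L1)] $R/I$ is a regular noetherian ring and $\dim R/I+\operatorname{rank}(\Mg/K^\times R^\times)=1$;
\item[(L2)] each point of $D$ specialising to $z$ is a zero of an element of $M$, and there is a group $Q\supseteq K^\times$, finitely generated over $K^\times$, such that $\Mg=QR^\times$ and $R$ is a localisation of $O_K[Q\cap R]$.
\end{enumerate}
\end{defn}

Over a complete discretely valued field (L1) is Kato's condition \cite{Kato}. Condition (L2) replaces his finiteness assumptions.

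Let $C:y^2=f(x)$, with $f\in K[x]$ separable of degree at least $3$.

\begin{defn}
A \emph{discoid} is a set $\Delta(\psi,\lambda)=\{a\in\bar K\mid v_K(\psi(a))\ge\lambda\}$, with $\psi\in K[x]$ monic irreducible and $\lambda\in\GQ$. Its \emph{degree} is the least degree over $K$ of one of its elements, and a \emph{centre} is the minimal polynomial of such an element. A \emph{MacLane cluster} is a discoid that contains a root of $f$ and such that every smaller discoid containing the same roots has larger degree.
\end{defn}

These are the proper MacLane clusters of \cite{Mus}. We identify a discoid $\Delta$ with the valuation $v(g)=\min_{a\in\Delta}v_K(g(a))$ of $K(x)$. Let $\Sigma$ be the set of MacLane clusters. The \emph{parent} of a cluster is the smallest cluster strictly containing it. For monic irreducible $\psi$, let $\Gamma_\psi$ and $k_\psi$ be the value group and residue field of $K_\psi=K[x]/(\psi)$. For $v\in\Sigma$ fix a centre $\phi_v$ and put
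\[
\begin{array}{|l|l|}\hline
\mathfrak s_v & \text{the set of roots of $f$ in the cluster}\\
\lambda_v & v(\phi_v)\\
\Gamma_v & \Gamma_{\phi_v}+\Z\lambda_v,\text{ the value group of }v\\
e_v & [\Gamma_v:\Gamma]\\
k_v & k_{\phi_v}\text{; the residue field of $v$ is }k_v(Z)\\
f|_v & \text{the residue of }f/h^2\text{, if $v(f)=2v(h)$ for some }h\in K(x)\\ \hline
\end{array}
\]
The \emph{boundary polynomials} are the monic irreducible factors of $f$, and those $\phi_v$ for which $v_K(\phi_v(r))\le\lambda_v$ for all roots $r$ of $f$. Let $D_f$ be the set of points of $C$ above their zeros or above $\infty$. The \emph{edges} are the following triples $(\psi,J,m)$, where $J$ is an interval of $\GQ$:
\[
\begin{array}{|l|c|c|c|}\hline
\text{for each} & \psi & J & m\\ \hline
v\in\Sigma\text{ with parent }w & \phi_v & [w(\phi_v),\lambda_v] & |\mathfrak s_v|/\deg\phi_v\\
v\in\Sigma\text{ with no parent} & \phi_v & (-\infty,\lambda_v] & \deg f\\
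\text{boundary polynomial }\psi & \psi & [w(\psi),\infty) & \ord_\psi f\\ \hline
\end{array}
\]
In the last row $w$ is the smallest cluster containing the roots of $\psi$. For an edge, let $u\in K_\psi$ be the class of the coefficient of $\psi^m$ in the $\psi$-adic expansion of $f$.

\begin{thm}[Hyperelliptic curves]\label{thm:A}
Assume $\operatorname{char}k\ne2$. The following are equivalent:
\begin{enumerate}
\item[(a)] $K(r)/K$ is defectless for every root $r$ of $f$;
\item[(b)] $(C,D)$ has a log regular model for some $D$ containing the points $y=0$.
\end{enumerate}
If they hold, then $\Sigma$ is finite and $(C,D_f)$ has a log regular model whose special fibre is as follows.
\begin{enumerate}
\item The components are regular and correspond to the extensions of the valuations $v\in\Sigma$. If $v(f)\notin2\Gamma_v$, then $v$ gives one $\PP^1_{k_v}$, of multiplicity $2e_v$. Otherwise it gives the regular projective curve with ring of rational functions $k_v(Z)[Y]/(Y^2-f|_v)$, of multiplicity $e_v$.
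\item The points where a component meets another one, or meets the closure of $D_f$, are given by the edges. They lie on components above the clusters named in the corresponding row of the table. If $m$ is even and $v_K(u)=2v_K(c)$ with $c\in K_\psi$, the edge gives $\Spec k_\psi[Y]/(Y^2-\overline{u/c^2})$. Otherwise it gives one point with residue field $k_\psi$.
\item At these points $M/R^\times$ consists of the elements of
\[\Gamma_\psi+\Z\lambda+\Z\cdot\tfrac12\big(v_K(u)+m\lambda\big)\]
which, as affine functions of $\lambda$, are non-negative on $J$.
\end{enumerate}
\end{thm}

Here the multiplicity of a component is the ramification index of its valuation over $v_K$. If $K$ is complete and discretely valued, (a) is automatic. Toric resolution of the monoids in (3) \cite[\S10]{Kato} then gives a regular model with strict normal crossings, with the main components of \cite{Mus}.

\begin{thm}[Arbitrary curves]\label{thm:B}
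Let $K$ be maximal, of any rank and with any residue field. Let $C/K$ be any curve and $D$ any finite set of closed points. Then every model of $C$ is dominated by a log regular model of $(C,D)$.
\end{thm}

One would like a common generalisation, valid for all curves over all defectless fields. It is false.

\begin{thm}\label{thm:C}
There is a henselian defectless field $K$ of characteristic $2$ and, in every genus $\ge1$, a hyperelliptic curve $C/K$ such that $(C,D)$ has no log regular model for any $D$.
\end{thm}

Theorem \ref{thm:B} is an existence statement and gives no closed formula. We do not determine exactly which defectless fields satisfy its conclusion.

\subsection{Example}
Let $K=\Q_3((s))$ with its rank two valuation, so that $v_K(3)=1$ and $\omega=v_K(s)$ exceeds every integer. Take $f=(x^2-3)^3-s$. The clusters are $v_1=\Delta(x,\frac12)$ and $v_2=\Delta(x^2-3,\frac\omega3)$. We have $v_1(f)=3\in2\Gamma_{v_1}$ and $v_2(f)=\omega\notin2\Gamma_{v_2}$. So there are two rational components, of multiplicities $2$ and $12$. They meet in one point, whose monoid consists of the functions in $\frac12\Z+\Z\omega+\Z\frac\lambda2$ that are non-negative on $[1,\frac\omega3]$. The curve obtained by putting $s=3^5$ is the case $p=3$ of the example in \cite[\S1.3]{Mus}.

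\subsection{Related works of other authors}
Over complete discretely valued fields, regular models exist by Lipman's theorem \cite{Lip}, which implies Theorem \ref{thm:B} in that case. Besides \cite{Mus}, explicit constructions are due to Dokchitser \cite{Dok} for $\Delta_v$-regular curves, and to Kunzweiler--Wewers \cite{KW} and Obus--Srinivasan \cite{OS} for tame cyclic covers of the line. The last paper finds the minimal normal crossings model. Liu \cite{Liu} resolves double covers of regular surfaces, also in residue characteristic $2$. All these works assume a noetherian base.

Over general valuation rings, semistable models exist after an extension of $K$; see Temkin \cite{Te2}, and Ducros--Loeser \cite{DL} for a recent approach. Log geometry over such rings is developed in \cite{AHLS}. We know of no earlier existence theorem without field extension that covers wildly ramified curves over non-discrete valuation rings.

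Sections \ref{sec:clusters} and \ref{sec:constr} follow the strategy of \cite{KW,Mus,OS}, with the minimal pairs of \cite{APZ}. Lemma \ref{lem:steps} is a form of a result of Aghigh--Khanduja \cite{AK}. Section \ref{sec:max} combines Temkin's graded reduction \cite{Te1} with a genus formula in the style of \cite{GMP1}. The passage from single valuations to models by compactness goes back to Zariski and is used in \cite{Te2}. The step that avoids a field extension is a divisibility argument (Proposition \ref{prop:LU}). Theorem \ref{thm:C} rests on a field constructed by Kuhlmann \cite{Ku1}. The external results (A1)--(A6) are stated in the appendix.

\section{Models and valuations}

Let $C$ be any curve and $F=K(C)$. All valuations $\zeta$ of $F$ are assumed to extend $v_K$. We write $O_\zeta$, $\Gamma_\zeta$, $k(\zeta)$ for the valuation ring, value group and residue field, and $g\sim_\zeta h$ if $\zeta(g-h)>\zeta(g)$. A valuation $v$ is \emph{divisorial} if $k(v)/k$ is transcendental; then $\Gamma_v/\Gamma$ is finite.

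For $t\in F$ let $S(t)$ be the finite set of valuations at which $t$ is a unit with transcendental residue. The special fibre of $\X_t$ is a union of projective curves $E_v$, $v\in S(t)$, and $O_v$ is the local ring at the generic point of $E_v$. We call these $v$ the \emph{components}. The special fibre is connected, since $K$ is henselian and $\X_t$ is a limit of integral proper $O_K$-schemes.

For $z$ in the special fibre let $(R_z,\m_z)$ be the local ring, and let $w_z$ be the minimum of the components through $z$. The ring $R_z^K=R_z\otimes K$ consists of the functions with no pole specialising to $z$. Let $A$ and $B$ be the integral closures of $O_K[t]$ and $K[t]$ in $F$, and let $w=\min_{v\in S(t)}v$. Characteristic polynomials show that $A=\{g\in B\mid w(g)\ge0\}$. Replacing $t$ by $1/t$ if necessary, we may view $z$ as a prime of $A$.

\begin{lem}\label{lem:hartogs}
If $g\in R_z^K$, $\gamma\in\GQ$ and $w_z(g)\ge\gamma$, then $sg\in B$ and $w(sg)\ge\gamma$ for some $s\in A\setminus z$. In particular $R_z=\{g\in R_z^K\mid w_z(g)\ge0\}$.
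\end{lem}
\begin{proof}
We may assume $g\in B$. Fix $v\in S(t)$ with $\epsilon=\gamma-v(g)>0$. It is enough to find $s\in A\setminus z$ with $v(s)\ge\epsilon$. Let $H\subset\GQ$ be the largest convex subgroup not containing $\epsilon$, and let $\mathfrak p=\{s\in A\mid v(s)\notin H\}$. Every element of $\mathfrak p$ has a power of value $\ge\epsilon$, so we are done unless $\mathfrak p\subseteq z$.

In that case apply going-down to $A/\mathfrak p$, which is integral over the normal ring $(O_K/(\mathfrak p\cap O_K))[t]$. It gives a component $v_1$ through $z$ whose generic point contains $\mathfrak p$. Then $A_{\mathfrak p}$ is a localisation of both $O_v$ and $O_{v_1}$, so $v_1\equiv v$ modulo $H$. This contradicts $v_1(g)-v(g)\ge\epsilon$.
\end{proof}

\begin{lem}\label{lem:zmt}
Let $R$ be a normal local ring dominating $O_K$, with fraction field $F$.
\begin{enumerate}
\item[(i)] If $g\in F^\times$ and no member of $S(g)$ dominates $R$, then $g$ or $1/g$ lies in $R$.
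\item[(ii)] Let $z$ be a closed point of a model. If $R$ is dominated by $R_z$ but by no component through $z$, then $R=R_z$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Otherwise $R[g]/\m_RR[g]$ is a polynomial ring by (A4). A valuation dominating the localisation of $R[g]$ at $\m_RR[g]$ then lies in $S(g)$.

(ii) The ring $A[R]$ is integral over $R[t]$. Its prime $\m_z\cap A[R]$ is maximal, and by hypothesis it is minimal over $\m_R$. Apply (A5).
\end{proof}

By (i), an inclusion $S(t)\subseteq S(t')$ gives a morphism $\X_{t'}\to\X_t$. It is an isomorphism above every closed point that is not the centre of a member of $S(t')$. By (ii), if all components through $z'\in\X_{t'}$ belong to $S(t)$, then $z'$ and its image have the same local ring. Together with (A3), this shows that models correspond to finite non-empty sets $S$ of divisorial valuations. We write them $\X_S$.

From now on $z$ denotes a closed point. A \emph{branch} at $z$ is the composite $\xi$ of a component $v$ through $z$ with a place of $k(v)/k$ centred at $z$. It dominates $R_z$, and $\xi(g)$ differs from $v(g)$ by an infinitesimal. Let $\ord_\xi:F^\times\to\Gamma_\xi/(\Gamma_\xi\cap\GQ)\simeq\Z$ be the natural map, with the sign chosen so that $\ord_\xi g>0$ when $\xi(g)>v(g)$. Put
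\begin{gather*}
U_z=\{u\in F^\times\mid u^n\in K^\times R_z^\times\text{ for some }n\ge1\},\\
d(z)=[U_z:K^\times R_z^\times]\,[k(z):k],\qquad d(\xi)=[\Gamma_\xi\cap\GQ:\Gamma]\,[k(\xi):k].
\end{gather*}
By Lemma \ref{lem:hartogs}, $U_z$ is the group of units of $R_z^K$ on which all components through $z$ agree. All valuations centred at $z$ agree on $U_z$, and they embed $U_z/R_z^\times$ in $\GQ$. Hence $d(z)$ divides $d(\xi)$. It also divides the product $ef$ of $K(P)/K$ for every closed point $P\in C$ specialising to $z$. The conditions $d(\xi)=d(z)$ and $\ord_\xi\tau=\pm1$ together say that each $g\in F^\times$ satisfies $g\sim_\xi u\tau^j$ for some $u\in U_z$ and $j\in\Z$.

\section{Toric points}

Fix $D$, and let $D_z$ be the set of its points specialising to $z$.

\begin{defn}
The point $z$ is \emph{toric} with \emph{coordinate} $\tau\in R_z^K$ if $d(\xi)=d(z)$ for all branches $\xi$ at $z$, and one of the following holds.
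\begin{itemize}
\item \emph{Disc.} There is one branch $\xi$, and $\ord_\xi\tau=1$. Exactly one zero $P$ of $\tau$ specialises to $z$, it is simple, and $D_z\subseteq\{P\}$. The disc is \emph{marked} if $D_z=\{P\}$.
\item \emph{Annulus.} There are two branches $\xi,\xi'$, with $\ord_\xi\tau=1$ and $\ord_{\xi'}\tau=-1$. Moreover $\tau$ is a unit of $R_z^K$ and $D_z=\varnothing$.
\end{itemize}
Let $v,v'$ be the components of $\xi,\xi'$. A toric point is \emph{good} unless it is an unmarked disc with $v(U_z)\ne\Gamma_v$.
\end{defn}

In an annulus $v(\tau)<v'(\tau)$. Otherwise $c/\tau^n$, with $c\in K$ of value $nv(\tau)$, would lie in $R_z$ and have negative value at $\xi$.

\begin{lem}\label{lem:toric}
Let $z$ be toric.
\begin{enumerate}
\item[(i)] The components are regular at $z$. The group $\Mg$ is $U_z$ for an unmarked disc and $U_z\tau^\Z$ otherwise.
\item[(ii)] If $z$ is good and $0\ne g\in R_z^K$, there are $r_1,r_2\in R_z$ and $\mu_1,\mu_2\in\Mg\cap R_z^K$ with $w_z(\mu_i)\ge w_z(g)$ and $w_z(g-r_1\mu_1-r_2\mu_2)>w_z(g)$.
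\item[(iii)] If $z$ is good, (L1) holds. So does (L2), provided that $R_z$ is a localisation of an $O_K$-algebra generated by finitely many elements and by $Q\cap R_z$, where $K^\times\subseteq Q\subseteq U_z\tau^\Z$ is a group finitely generated over $K^\times$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The normalisation of $\cO_{E_v,z}$ is a discrete valuation ring, finite over $\cO_{E_v,z}$ and with the same residue field. It has a uniformiser which is the residue of some $u\tau^j$ with $j>0$, and $u\tau^j\in R_z$ by Lemma \ref{lem:hartogs}. So $\cO_{E_v,z}$ is normal by Nakayama's lemma. The same holds for $v'$.

For a disc, the units of $R_z^K$ form $U_z$, which gives $\Mg$. For an annulus, divide a unit of $R_z^K$ by some $u\tau^j$ to obtain $g\sim_\xi1$. One of $g^{\pm1}$ has non-negative value at $v'$. It lies in $R_z$, and it is a unit there because its value at $\xi$ is $0$.

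(ii) For an unmarked disc, $g=ru$ with $r\in R_z$ and $u\in U_z$ of value $v(g)$. In the other cases let $\gamma=w_z(g)$; by symmetry assume $v(g)=\gamma$. Some $g^n/c$ lies in $R_z$ and has value $0$ at $v$, so $g\sim_\xi\mu=u\tau^j$ with $j\ge0$. If $j=0$, then $g/u\in R_z^\times$ and we take $\mu_1=g$. If $j>0$, lift the residue of $g/\mu$ from $\cO_{E_v,z}$ to $r\in R_z$. Then $v(g-r\mu)>\gamma$. In an annulus we also have $v'(r\mu)>\gamma$, and we repeat the step at $v'$ if $v'(g)=\gamma$. Note that in these cases $g\in\m_z$ gives $\mu_i\in\m_z$.

(iii) For an unmarked disc the rank in (L1) is $0$, and writing $g=ru$ shows $R_z/I=\cO_{E_v,z}$. Otherwise the rank is $1$, and we claim $I=\m_z$. Apply (ii) repeatedly to $g\in\m_z$. The values of $w_z$ lie in finitely many cosets of $\Gamma$. Each coset has at most one non-negative element below all positive elements of $\Gamma$. So after finitely many steps the remainder lies in $\m_KR_z\subseteq I$.

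For (L2), recall that each element of a local ring is a sum of at most two units, so finitely many generators can be absorbed in $Q$. So can generators of $\Mg/K^\times R_z^\times$. For an unmarked disc first write $\tau=ru$ as in (ii), replace $\tau$ by $u$ in the generators of $Q$, and add $r$ as a further generator of the algebra.
\end{proof}

Let $\tau\in F\setminus K$, and let $\alpha<\alpha'$ lie in $\GQ\cup\{\pm\infty\}$, not both infinite. Consider the ring spanned by the monomials $c\tau^j$ with $v_K(c)+j\lambda\ge0$ for all $\lambda\in(\alpha,\alpha')$. Let $\cO(\tau,\alpha,\alpha')$ be its localisation at the ideal generated by those monomials that are not in $O_K^\times$.

This is a local ring with fraction field $K(\tau)$ and residue field $k$. It is normal, since the monomial ring is an intersection of valuation rings with $K[\tau^{\pm1}]$, $K[\tau]$ or $K[\tau^{-1}]$. A valuation $\eta$ dominates it exactly when $\alpha<\eta(\tau)<\alpha'$, where infinite endpoints impose no condition. Choose $n\ge1$ and $c,c'\in K$ of values $n\alpha,n\alpha'$. A normal local ring dominating $O_K$ dominates $\cO(\tau,\alpha,\alpha')$ as soon as its maximal ideal contains $\tau^n/c$ and $c'/\tau^n$; infinite endpoints are again omitted.

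\begin{lem}\label{lem:cramer}
Let $R\subseteq L$ be a local ring dominating $O_K$, where $L$ is a field. Let $b_i,m_i\in L$ and $\gamma_i\in\GQ$, for $1\le i\le n$. Suppose $b_i=m_i+\sum_jr_{ij}c_{ij}b_j$ with $r_{ij}\in R$, $c_{ij}\in K$ and $v_K(c_{ij})+\gamma_j>\gamma_i$. Then each $b_i$ is a sum of terms $rc\,m_j$ with $r\in R$, $c\in K$ and $v_K(c)+\gamma_j\ge\gamma_i$.
\end{lem}
\begin{proof}
The determinant of $1-(r_{ij}c_{ij})$ lies in $1+\m_KR$. Apply Cramer's rule.
\end{proof}

\section{MacLane clusters}\label{sec:clusters}

In this section and the next we assume condition (a) of Theorem \ref{thm:A}.

For $a\in\bar K$ let $v_{a,\rho}$ be the valuation with $v_{a,\rho}(x-b)=\min\{\rho,v_K(a-b)\}$. Let $\psi$ be the minimal polynomial of $a$. As $K$ is henselian, every valuation $\zeta$ of $\bar K(x)$ satisfies $\zeta(\psi)=v_{a,\rho}(\psi)$, where $\rho$ is the largest of the $\zeta(x-a')$ with $\psi(a')=0$. This value increases strictly with $\rho$. The following standard facts result (cf.\ \cite{APZ}).
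\begin{itemize}
\item A discoid is a union of conjugate closed discs, so two discoids are nested or disjoint. Denote the valuation of $\Delta(\psi,\lambda)$ by $[\psi,\lambda]$. Then $S(\psi^n/c)=\{[\psi,\lambda]\}$ whenever $v_K(c)=n\lambda$.
\item Exactly one valuation $[\psi,\lambda]^+$ of $K(x)$ gives $\psi$ a value infinitesimally above $\lambda$, and exactly one $[\psi,\lambda]^-$ gives it a value infinitesimally below.
\item The discoid of $v=[\phi,\lambda]$ is partitioned into \emph{residue classes} $\{b\mid v_K(\psi(b))>v(\psi)\}$, where $\psi$ has its roots in the discoid. The composites of $v$ with the places of $k(v)/k$ are $[\phi,\lambda]^-$ and one valuation $[\psi,v(\psi)]^+$ for each residue class.
\end{itemize}

Suppose that $a$ has least degree in the residue class $\{v_K(\psi)>\alpha\}$; for linear $\psi$ we allow $\alpha=-\infty$. A polynomial $c$ of degree $<\deg\psi$ has no root in this class. So $c\sim_\eta c(a)$ for every valuation $\eta$ of $\bar K(x)$ with $x$ near $a$, in the sense that $\eta(x-a)$ exceeds the radius of the class. Hence, for $\eta=[\psi,\lambda]^\pm$ with $\eta(\psi)>\alpha$,
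\begin{equation}\label{eq:exp}
\eta\Big(\sum c_i\psi^i\Big)=\min_i\big(v_K(c_i(a))+i\eta(\psi)\big)\qquad(\deg c_i<\deg\psi).
\end{equation}
Indeed the terms have distinct values, because $\eta(\psi)\notin\GQ$. By coarsening, \eqref{eq:exp} also holds for $\eta=[\psi,\lambda]$ with $\lambda\ge\alpha$.

\begin{lem}\label{lem:steps}
Let $r$ be a root of $f$, and let $\Delta_\rho$ be the union of the conjugates of the disc $v_K(x-r)\ge\rho$. The pair formed by the degree of $\Delta_\rho$ and the set of roots of $f$ in $\Delta_\rho$ is constant on finitely many maximal intervals
\[(-\infty,\rho_1],\ (\rho_1,\rho_2],\ \dots,\ (\rho_n,\infty),\qquad n\ge1.\]
The clusters containing $r$ are the $\Delta_{\rho_i}$. On the last interval the degree is $[K(r):K]$ and the roots are the conjugates of $r$.
\end{lem}
\begin{proof}
Both invariants are monotone and take finitely many values. A root $r'$ not conjugate to $r$ lies in $\Delta_\rho$ exactly for $\rho\le\max_\sigma v_K(r-\sigma r')$. It remains to show that if $\Delta_{\rho_0}$ has degree $d<[K(r):K]$, then there is a largest $\rho$ for which $\Delta_\rho$ has degree $d$.

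Since $K(r)/K$ is defectless, (A6) gives a monic $\phi$ of degree $d$ with $v_K(\phi(r))$ maximal. Let $\rho$ be the largest value of $v_K(r-b)$ over the roots $b$ of $\phi$. Let $a$ have degree $d$ and minimal polynomial $\psi$, with $v_K(r-a)\ge\rho_0$. Suppose $v_K(r-a)>\rho$. The polynomial $\phi-\psi$ has no root in $\Delta_{\rho_0}$, so
\[\phi(r)\sim\phi(a)=(\phi-\psi)(a)\sim(\phi-\psi)(r).\]
Then $v_K(\psi(r))>v_K(\phi(r))$, a contradiction. Hence $v_K(r-a)\le\rho$ for all such $a$. As $\Delta_\rho$ contains a root of $\phi$, this $\rho$ is the required maximum. Finally $n\ge1$ because $\deg f>1$.
\end{proof}

So $\Sigma$ is finite, and its largest cluster has degree $1$ and contains all the roots. The smallest discoid containing two disjoint clusters is a cluster. Hence a residue class of $w\in\Sigma$ contains at most one cluster $v$ with parent $w$. If it does, then by Lemma \ref{lem:steps} the roots of $\phi_v$ have least degree in the class, and all roots of $f$ in the class belong to $\mathfrak s_v$. Now \eqref{eq:exp} gives the value group and the residue field of $v$ stated in the introduction.

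Consider the following triples $(\psi,\alpha,\alpha')$.
\begin{enumerate}
\item[(I)] For $v\in\Sigma$ with parent $w$, take $(\phi_v,w(\phi_v),\lambda_v)$. For the largest cluster take $(\phi_v,-\infty,\lambda_v)$.
\item[(II)] For each residue class of $v\in\Sigma$ that contains no cluster, take $(\psi,v(\psi),\infty)$, where $\psi$ is the minimal polynomial of an element of least degree in the class. If the class contains a zero of a boundary polynomial, let $\psi$ be that polynomial.
\end{enumerate}
The choice in (II) is possible and unambiguous by Lemma \ref{lem:steps}.

\begin{prop}\label{prop:line}
Let $\Y$ be the model of $\PP^1_K$ with components $\Sigma$, and let the boundary consist of $\infty$ and the zeros of the boundary polynomials. The closed points of $\Y$ correspond to the triples above. Each point $z$ is good, with coordinate $\psi$, or $1/\psi$ if $\alpha=-\infty$. Non-zero polynomials of degree $<\deg\psi$ lie in $U_z$, the group of values of $U_z$ is $\Gamma_\psi$, and $k(z)=k_\psi$.
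\end{prop}
\begin{proof}
Let $R$ be the integral closure of $\cO(\psi,\alpha,\alpha')$ in $K(x)$. Each maximal ideal of $R$ is the centre of an extension of any given valuation dominating $\cO(\psi,\alpha,\alpha')$. So the uniqueness of $[\psi,\lambda]^\pm$ shows that $R$ is local. No member of $\Sigma$ gives $\psi$ a value in $(\alpha,\alpha')$. By Lemma \ref{lem:zmt}(i), $R$ therefore dominates $R_z$ for a closed point $z\in\Y$.

For each finite endpoint, $[\psi,\alpha]$ or $[\psi,\alpha']$ belongs to $\Sigma$. The same lemma then gives $\psi^n/c,\ c'/\psi^n\in\m_z$, and so $R_z=R$. Thus the branches at $z$ are $[\psi,\alpha]^+$ and $[\psi,\alpha']^-$, for the finite endpoints. Every branch of every member of $\Sigma$ occurs in this way, so we have found all closed points.

The points of $\PP^1_K$ specialising to $z$ are those where the value of $\psi$ lies between $\alpha$ and $\alpha'$. Hence polynomials of degree $<\deg\psi$ lie in $U_z$. By \eqref{eq:exp}, $z$ is toric, with the stated values and residue field. Finally let $z$ be an unmarked disc on $v$. The residue class of a root of $\phi_v$ contains a zero of a boundary polynomial, so it is not the class of $z$. Therefore $U_z$ contains $\phi_v$ and all polynomials of smaller degree, and their values generate $\Gamma_v$.
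\end{proof}

\section{Model construction}\label{sec:constr}

Assume $\operatorname{char}k\ne2$. Let $\X$ be the normalisation of $\Y$ in $K(C)$, with boundary $D_f$. Fix a closed point $z\in\Y$, with triple $(\psi,\alpha,\alpha')$ and coordinate $\tau$.

\subsection{Special fibre}
By Lemma \ref{lem:toric}(i), $f\in U_z\psi^\Z$. So $f\in a_m\psi^m(1+\m_z)$, where $a_m\psi^m$ is the dominant term in \eqref{eq:exp}. In case (II), $m=\ord_\psi f$. In case (I), $\ord_\xi$ at $\xi=[\phi_v,\lambda_v]^-$ is proportional to the number of roots in the cluster, so $m=|\mathfrak s_v|/\deg\phi_v$. Write $f=h\tau^j$ with $h\in U_z$ and $j=\pm m$.

Each point of $\X$ above $z$ is the centre of an extension of each branch $\xi$ at $z$. If $z$ is a disc, let $P$ be the zero of $\tau$. There are three cases.
\begin{itemize}
\item \emph{$j$ is odd.} Then $\tau'=y/\tau^{(j-1)/2}$ satisfies $\tau'^2=h\tau$. Each $\xi$, and $P$, is totally ramified. There is one point above $z$, and it is toric with coordinate $\tau'$.
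\item \emph{$j$ is even and $h\notin U_z^2(1+\m_z)$.} Then $h$ is not $\xi$-equivalent to a square, so $\xi$ has one extension, of degree $2d(z)$. So there is one point $z'$ above $z$, and $y/\tau^{j/2}\in U_{z'}$ gives $d(z')=2d(z)$. The point $P$ is inert, since every element of $K(P)^\times$ is the value of an element of $U_z$. So $z'$ is toric with coordinate $\tau$.
\item \emph{$j$ is even and $h\in U_z^2(1+\m_z)$.} The cover is \'etale at $z$, and $z$, its branches and $P$ all split. Both points above $z$ are toric with coordinate $\tau$.
\end{itemize}
If $z$ is an unmarked disc, then $j=0$ and $y\in U_{z'}$ for every $z'$ above $z$. The value group of the component through $z'$ is generated by $\Gamma_v$ and the value of $y$. Thus all closed points of $\X$ are good.

\subsection{Finiteness}
\begin{prop}\label{prop:hypLR}
$\X$ is a log regular model of $(C,D_f)$.
\end{prop}
\begin{proof}
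We verify the hypothesis of Lemma \ref{lem:toric}(iii) at a point $z'$ above $z$. First let $v\in\Sigma$. We claim that every $g\in K[x]$ is a sum of terms $q$ with $\deg q\le\deg g$ and $v(q)\ge v(g)$, each a constant times a product of centres of clusters containing $v$. This follows by induction from the largest cluster downwards. Indeed, expand $g$ in $\phi_v$ and use \eqref{eq:exp}. The parent $w$ agrees with $v$ on the coefficients, and $w\le v$ on $K[x]$.

Let $Q_0\subseteq U_z\tau^\Z$ be generated by $K^\times$, $\psi$ and the centres of degree $<\deg\psi$. Expand $g$ in $\psi$ and apply the claim to the coefficients, with $v=[\psi,\alpha]$; if $\alpha=-\infty$ the coefficients are constant. We find that $g$ is a sum of polynomials $q\in Q_0$ with $\deg q\le\deg g$ and $\xi(q)\ge\xi(g)$ for all branches $\xi$ at $z$. Let $Q=Q_0y^\Z$.

Since $2$ is invertible, the integral closure of $R_z$ in $K(C)$ is additively generated by those of its elements that have the form $gy^i/g_1$, with $i\in\{0,1\}$ and $g,g_1\in K[x]$ coprime. As $f$ is squarefree, no zero of $g_1$ specialises to $z$. So $g_1\in U_z\tau^\Z$. Some term $q_0$ of $g_1$ has $\xi(q_0)=\xi(g_1)$, and then $g_1/q_0\in R_z^\times$. Expanding $g_1$ and $g$, we write $g_1/q_0$ and $gy^i/q_0$ as sums of elements of $Q$. These elements lie in $R_{z'}$ by Lemma \ref{lem:hartogs}; the bound on degrees excludes a pole at $\infty$. Hence $R_{z'}$ is a localisation of $O_K[Q\cap R_{z'}]$.
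\end{proof}

\section{Curves over maximal fields}\label{sec:max}

In this section $K$ is maximal, hence defectless, and $C$ and $D$ are arbitrary.

\subsection{Graded special fibre}
We write $\gr$ for the graded object attached to a valuation, or to a minimum of valuations. Let $\kk$ be the fraction field of the domain $\gr K$. For divisorial $v$, the fraction field of $\gr_vF$ is a function field in one variable over $\kk$. Let $\mathbf E_v$ be its regular projective curve. Put $\chi_v=\chi(\cO_{\mathbf E_v})$ and $h_v=\dim H^0(\cO_{\mathbf E_v})$, both computed over $\kk$. Then $\chi_v\le h_v$, and $h_v$ divides $\chi_v$ and the degree of every closed point.

For a branch $\xi$ of $v$, the function $\ord_\xi$ is defined on the homogeneous elements of $\gr_vF$. Taking the minimum over homogeneous parts extends it to a discrete valuation. This defines a closed point of $\mathbf E_v$ of degree $d(\xi)$. Every homogeneous element has a power in $\gr K\cdot k(v)$. Therefore these are exactly the closed points that are non-trivial on $k(v)$, and homogeneous elements are units at all other points. In particular
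\begin{equation}\label{eq:deg0}
\sum_{\xi\text{ branch of }v}d(\xi)\ord_\xi g=0\qquad(g\in F^\times).
\end{equation}

\begin{prop}\label{prop:genus}
Let $\X=\X_t$.
\begin{enumerate}
\item[(i)] The ring $G_z=\gr_{w_z}R_z^K$ has a unique maximal homogeneous ideal. The localisation $\mathbf O_z$ at this ideal is a local ring of a reduced curve over $\kk$, with residue degree $d(z)$. The closed points of its normalisation are the branches at $z$.
\item[(ii)] Let $\delta(z)$ be the $\kk$-codimension of $\mathbf O_z$ in its normalisation. It vanishes for almost all $z$, and $\chi(\cO_C)=\sum_{v\in S(t)}\chi_v-\sum_z\delta(z)$.
\item[(iii)] There are $b_1,\dots,b_n\in B$ such that every $g\in B$ equals $q^{-1}\sum p_ib_i$, with $q\in1+\m_K[t]$, $p_i\in K[t]$ and $w(p_ib_i)\ge w(g)$.
\end{enumerate}
\end{prop}
\begin{proof}
The degree zero part of $\gr_wB$ is the coordinate ring of the reduced special fibre of $\Spec A$. Every homogeneous element has a power in $\gr K\cdot(\gr_wB)_0$. So the homogeneous primes of $\gr_wB$ correspond to the points of that fibre. By Lemma \ref{lem:hartogs}, localising at a closed point $z$ gives $G_z$, and localising at a generic point gives $\gr_vF$. The homogeneous units of $G_z$ are the initial forms of the elements of $U_z$, so the residue degree of $\mathbf O_z$ is $d(z)$.

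The ring $\gr_wB$ is integral over $\gr K[t]$, as one sees from characteristic polynomials. Each homogeneous part is therefore a finitely generated torsion-free $k[t]$-module, and hence free. So $\gr_wB$ has a homogeneous basis over $\gr K[t]$. Its rank is the sum over $v\in S(t)$ of the products $ef$ over $K(t)$, which is $[F:K(t)]$ by (A1). Lifts $b_i\in B$ of this basis form a $w$-orthogonal basis of $F$ over $K(t)$.

Suppose that a monic irreducible $q\in O_K[t]$ divides a denominator of the coordinates of some $g\in B$. Then $\sum p_ib_i\in qB$ for some $p_i$, not all zero, of degree $<\deg q$. Taking initial forms contradicts the choice of basis. All other irreducible polynomials lie in $K^\times(1+\m_K[t])$, since $K$ is henselian. This proves (iii).

By (A6), every finite-dimensional $K$-subspace of $F$ has a $w$-orthogonal basis. Let $H$ be the polar divisor of $t$, and put
\[\mathbf X=\operatorname{Proj}\bigoplus_{n\ge0}\gr_wL(nH)\otimes_{\gr K}\kk .\]
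The graded ring is integral over the polynomial ring on $1,t\in L(H)$, and it embeds in $\prod_v\kk(\mathbf E_v)[T]$. So $\mathbf X$ is a reduced curve, finite over $\PP^1_\kk$, with normalisation $\bigsqcup\mathbf E_v$. Its Hilbert polynomial is that of $(C,H)$, whence $\chi(\cO_{\mathbf X})=\chi(\cO_C)$.

The curve $\mathbf X$ is covered by $\Spec(\gr_wB\otimes\kk)$ and the analogous chart for $1/t$. Consider a closed point of the first chart, and the largest homogeneous prime contained in it. If this prime corresponds to a closed point $z$, the local ring is $\mathbf O_z$. Otherwise the local ring is a localisation of some $\gr_vF$. That ring is normal, being a union of Laurent polynomial rings over $k(v)$. Statements (i) and (ii) follow.
\end{proof}

\subsection{Local degrees}
\begin{lem}\label{lem:degree}
Let $\tau\in R_z^K\setminus U_z$. Suppose that the components through $z$ all give $\tau$ the same value $\alpha$, and put $\alpha'=\infty$; or suppose that $\tau$ is a unit of $R_z^K$ and they give it exactly two values $\alpha<\alpha'$. Then $R_z$ is a localisation of the integral closure of $\cO=\cO(\tau,\alpha,\alpha')$ in $F$.

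For a valuation $\eta$ of $K(\tau)$ dominating $\cO$, let $n$ be the sum of the local degrees of its extensions centred at $z$. Then $n$ does not depend on $\eta$, and
\[
n=\sum_{\xi\text{ at }\alpha}d(\xi)\ord_\xi\tau=
\begin{cases}-\sum_{\xi\text{ at }\alpha'}d(\xi)\ord_\xi\tau&\text{if }\alpha'<\infty,\\
\sum_P\ord_P\tau\cdot\deg P&\text{if }\alpha'=\infty.\end{cases}
\]
Here $\xi$ runs over the branches at $z$ whose component gives $\tau$ the indicated value, and $P$ over the zeros of $\tau$ specialising to $z$. Every term contributes a positive multiple of $d(z)$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:hartogs}, $R_z$ dominates $\cO$, while no component through $z$ does. The first claim follows from Lemma \ref{lem:zmt}(ii). In the semilocal integral closure choose $\theta$ that is a unit at $z$ and lies in all other maximal ideals. Its characteristic polynomial over $K(\tau)$ has coefficients in $\cO$. Factor it over the henselisation at $\eta$. This shows that $n$ is the number of non-zero roots of its reduction over $k$, which does not depend on $\eta$.

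Now take $\eta(\tau)$ infinitesimally above $\alpha$. The extensions centred at $z$ are the branches at $\alpha$, and by (A1) their local degrees are $d(\xi)\ord_\xi\tau$. Similarly take $\eta(\tau)$ infinitesimally below $\alpha'$, or, if $\alpha'=\infty$, take the composite of the place $\tau=0$ with $v_K$.
\end{proof}

Call $z$ \emph{special} if $\delta(z)>0$ or $D_z\ne\varnothing$. A model has finitely many special points. Put
\[\beta(z)=\sum_{\xi\text{ at }z}d(\xi),\qquad N(z)=2\delta(z)-\beta(z)+\sum_{P\in D_z}\deg P .\]
The integer $N(z)$ depends only on $R_z$ and $D$, and it is divisible by $d(z)$.

\begin{lem}\label{lem:N}
\begin{enumerate}
\item[(i)] A non-special point is an unmarked disc and has $N(z)=-d(z)$.
\item[(ii)] A special point has $N(z)\ge0$. If $N(z)=0$, then either $\delta(z)=0$ and $\beta(z)=d(z)$, or $D_z=\varnothing$ and $\beta(z)=2d(z)$.
\item[(iii)] A toric point has $N(z)\le0$.
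\end{enumerate}
\end{lem}
\begin{proof}
If $\delta(z)=0$, then $\mathbf O_z$ is a discrete valuation ring. So there is one branch, it has degree $d(z)$, and some homogeneous element of $G_z$ is a uniformiser. Lift this element to $\tau\in R_z^K$. By Lemma \ref{lem:degree}, exactly one zero of $\tau$ specialises to $z$, and it is simple of degree $d(z)$. This gives (i), and (ii) when $\delta(z)=0$. If $\delta(z)>0$, then $\delta(z)\ge d(z)$ and $\delta(z)\ge\beta(z)-d(z)$. Adding these inequalities gives (ii).

For a disc, $\mathbf O_z$ contains a uniformiser of its normalisation and has the same residue field. So $\delta(z)=0$, and $\deg P=d(z)$ by Lemma \ref{lem:degree}. For an annulus, the initial forms of $\tau$ and $1/\tau$ each vanish on one branch and are uniformisers on the other. By Nakayama's lemma $\mathbf O_z$ contains the Jacobson radical of its normalisation. So $\delta(z)=d(z)$ and $N(z)=0$.
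\end{proof}

\subsection{Tails}
Call a branch \emph{special} if its centre is special. For a component $v$ of a model put
\[\kappa(v)=-2\chi_v+\sum_{\xi\text{ special branch of }v}d(\xi).\]
We say that $v$ is a \emph{tail} if $\kappa(v)<0$. Since $d(\xi)\ge h_v\ge\chi_v$, a tail has at most one special branch.

Let $S\subseteq S'$ and $z\in\X_S$, and let $T$ be the set of members of $S'$ centred at $z$. If $T\ne\varnothing$, then
\begin{equation}\label{eq:add}
N(z)=\sum_{v\in T}\kappa(v)+\sum_{z'\mapsto z,\ z'\text{ special}}N(z').
\end{equation}
Indeed, Proposition \ref{prop:genus}(ii) for $S$ and $S\cup T$ gives $\delta(z)=-\sum_T\chi_v+\sum_{z'\mapsto z}\delta(z')$. By Lemma \ref{lem:zmt}(ii), every point above $z$ lies on a member of $T$. So the branches at $z$ are all centred at special points of $\X_{S'}$, and \eqref{eq:add} follows.

\begin{lem}\label{lem:chain}
Suppose that $T$ is non-empty and contains no tail of $\X_{S'}$. Then $N(z)\ge0$. Let $z'$ be a special point above $z$.
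\begin{enumerate}
\item[(i)] $N(z')\le N(z)$.
\item[(ii)] If $N(z)=0$, every branch at $z'$ has the same degree as some branch at $z$.
\item[(iii)] If $z$ is toric with coordinate $\tau$, then so is $z'$, and $d(z')=d(z)$.
\end{enumerate}
\end{lem}
\begin{proof}
All terms on the right of \eqref{eq:add} are non-negative, which gives $N(z)\ge0$ and (i). If $N(z)=0$, they all vanish. Then each $v\in T$ has at most two special branches, and if there are two, both have degree $h_v$. By Lemma \ref{lem:N}(ii), each special point above $z$ has at most two branches, and if there are two, their degrees are equal. The special fibre is connected. So each special branch above $z$ is linked to a branch at $z$ by a sequence of such pairs. This proves (ii).

In (iii) we have $N(z)=0$, so $z$ is a marked disc or an annulus. By (ii), all special branches above $z$ have degree $d(z)$. As $d(z)\le d(z')\le d(\xi)$, we get $d(z')=d(z)$. We follow the sequence of pairs to show that $\ord_\xi\tau=\pm1$ for all these branches. At non-special points above $z$ the function $\tau$ lies in $U$, so \eqref{eq:deg0} carries the property along each $v\in T$. At a special point with two branches, $\tau$ is a unit of $R^K$ not in $U$. Lemma \ref{lem:degree} then carries the property across and shows that the point is an annulus. A special point with one branch has $\delta=0$ by Lemma \ref{lem:N}(ii). So it is the specialisation of the zero of $\tau$, and it is a marked disc.
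\end{proof}

\subsection{Local uniformisation}
\begin{prop}\label{prop:LU}
Let $\zeta$ be a non-divisorial valuation of $F$ and let $S=S(t)$. Then $\zeta$ has toric centre on $\X_{S'}$ for some $S'\supseteq S$.
\end{prop}
\begin{proof}
We may assume $\zeta(t)\ge0$.

\emph{Case 1: $\Gamma_\zeta\subseteq\GQ$.} Let $z_0\in\X_S$ be the centre of $\zeta$, and let $m\ge1$. By (A2) there are $\zeta$-orthogonal elements $g_1,\dots,g_m\in B$. Choose $\theta_i=g_i^n/c_i$ with $c_i\in K$ and $\zeta(\theta_i)=0$. Let $z$ be the centre of $\zeta$ on the model with components $S\cup\bigcup S(\theta_i)$. By Lemma \ref{lem:zmt}(i) each $\theta_i$ is a unit at $z$. So $g_i\in U_z$, and $d(z)\ge m$.

Let $S'$ consist of $S$ and the components through $z$. Passing to $\X_{S'}$ does not change $R_z$. Each $v\in S'\setminus S$ is centred at $z_0$ and lies in some $S(\theta_i)$. The residue of $\theta_i$ has a pole at a branch of $v$, centred at a point $z_1\in\X_{S'}$. Then $\theta_i\notin R_{z_1}$, so $z_1\ne z$. But $\theta_i\in B\subseteq R_{z_1}^K$ and $v(\theta_i)=0$. By Lemma \ref{lem:hartogs} another component passes through $z_1$, so $z_1$ is special.

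Suppose that $z$ is special. Then every $v\in S'\setminus S$ has two special branches and is not a tail. Hence $N(z)\le N(z_0)$. If we choose $m>N(z_0)$, the divisibility of $N(z)$ by $d(z)$ forces $N(z)=0$.

Now repeat the construction, starting from $\X_{S'}$, with $m$ larger than the degrees of all branches at $z$. By Lemma \ref{lem:chain}(ii) the new centre cannot be special. A non-special centre is toric by Lemma \ref{lem:N}(i).

\emph{Case 2: $\Gamma_\zeta\not\subseteq\GQ$.} Then $\Gamma_\zeta/\Gamma$ is finitely generated of rank one and $k(\zeta)/k$ is finite. Choose $\tau$ with $\zeta(\tau)>0$ whose value generates $\Gamma_\zeta/(\Gamma_\zeta\cap\GQ)$. Let $\eta$ be the restriction of $\zeta$ to $K(\tau)$. By (A1), the local degree of $\zeta$ over $\eta$ is $d=[\Gamma_\zeta\cap\GQ:\Gamma][k(\zeta):k]$.

Take $\alpha<\zeta(\tau)<\alpha'$ in $\GQ\cup\{\infty\}$, with $\alpha'=\infty$ only if $\zeta(\tau)>\GQ$. Let $z$ be the centre of $\zeta$ on the model with components $S_1=S(\tau^n/c)\cup S(\tau^n/c')$, where $c,c'$ have values $n\alpha,n\alpha'$; omit the second set if $\alpha'=\infty$. By Lemma \ref{lem:zmt}(i), $\tau^n/c$ and $c'/\tau^n$ lie in $R_z$. Also $\tau\notin U_z$. So Lemma \ref{lem:degree} applies.

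Every polynomial in $\tau$ has a unique dominant term for $\eta$. Hence $O_\eta$ is the increasing union of the rings $\cO(\tau,\alpha,\alpha')$ as the interval shrinks, and $O_\zeta$ is the increasing union of the rings $R_z$. Choose the interval so small that $R_z$ contains:
\begin{itemize}
\item the function $t$;
\item enough units to ensure $d(z)=d$;
\item for each other extension $\zeta'$ of $\eta$, an element not in $O_{\zeta'}$;
\item for each $P\in D$ with $O_\zeta\not\subseteq\cO_{C,P}$, an element with a pole at $P$.
\end{itemize}
Then the integer $n$ of Lemma \ref{lem:degree} equals $d(z)$, so each sum there has a single term. If $P\in D_z$, then $\zeta$ is a composite of $\ord_P$; in that case $\alpha'=\infty$ and $\tau(P)=0$. So $z$ is toric with coordinate $\tau$. Finally, no member of $S$ is centred at $z$, because $t\in R_z$. We can therefore take $S'=S\cup S_1$.
\end{proof}

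\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix a model $\X_S$. For $S'\supseteq S$, call a closed point of $\X_{S'}$ \emph{covered} if its image in $\X_{S''}$ is toric for some $S\subseteq S''\subseteq S'$.

\emph{Step 1: on some $\X_{S'}$ all points are covered.} The uncovered points are special, so they form finite sets, and these sets form an inverse system. If all of them were non-empty, there would be a compatible family of uncovered points. By Lemma \ref{lem:zmt}(i), the union of their local rings is a valuation ring of $F$. Its residue field is algebraic over $k$. This contradicts Proposition \ref{prop:LU}.

\emph{Step 2: if $S'$ is minimal with this property, all its points are toric.} By Lemma \ref{lem:chain}(iii) it is enough to show that no $v\in S'\setminus S$ is a tail. Suppose that $v$ is one. We show that every point $z$ of $\X_{S'\setminus\{v\}}$ is covered, contrary to minimality.

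We may assume that $z$ is special. Then some special point $z'\in\X_{S'}$ lies above it; if $z$ is the centre of $v$, this follows from \eqref{eq:add}. Let $z''\in\X_{S''}$ be a toric image of $z'$. If $v\notin S''$ we are done. Otherwise let $z_2$ be the image of $z''$ in $\X_{S''\setminus\{v\}}$, which is also the image of $z$. If $z''\notin E_v$, then $z_2$ has the same local ring as $z''$ and is toric.

Let $z''\in E_v$. The non-special points of $E_v\subseteq\X_{S'}$ lie on no other component, so they keep their local rings in $\X_{S''}$. In particular $z''$ is not the image of one of them. As $E_v\subseteq\X_{S'}$ has at most one special point, $v$ is still a tail of $\X_{S''}$, and $z''$ is the only point of $E_v$ that can be special. Now \eqref{eq:add} and $N(z'')\le0$ give $N(z_2)<0$. So $z_2$ is non-special, hence toric.

\emph{Step 3: making all points good.} Finitely many functions generate each $\Gamma_v/\Gamma$, and they lie in $U_z$ for almost all $z\in E_v$. So only finitely many points are not good. Let $z\in E_v$ be one, with coordinate $\tau$ and zero $P$. Add $P$ to $D$ for the moment. Choose $c\in K$ with $v_K(c)>v(\tau)$, and add to the model the set $T$ of members of $S(\tau/c)$ centred at $z$.

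Neither $\tau/c$ nor $c/\tau$ lies in $R_z$, so $T\ne\varnothing$. On each $v'\in T$ the zeros and poles of $\tau/c$ are special branches, so $v'$ is not a tail. By Lemma \ref{lem:chain}(iii), all points above $z$ are toric, and the special ones have coordinate $\tau$ and degree $d(z)$. It follows that $\Gamma_{v'}=v(U_z)+\Z v_K(c)=v(U_z)$. So all points above $z$ are good, and they remain good when $P$ is removed from $D$.

\emph{Step 4: finiteness.} Let $z$ be a point of the resulting model. Take $b_i$ as in Proposition \ref{prop:genus}(iii), and put $\gamma_i=w(b_i)$. By that proposition, $R_z$ is a localisation of the algebra generated by $t$ and the elements $cb_i$ with $c\in K$ and $v_K(c)+\gamma_i\ge0$. Together with Lemma \ref{lem:hartogs}, it also shows that each $g\in R_z^K$ equals $\sum r_jc_jb_j$, with $r_j\in R_z$, $c_j\in K$ and $v_K(c_j)+\gamma_j\ge w_z(g)$.

Apply this to the remainders that Lemma \ref{lem:toric}(ii) gives for the $b_i$, and then use Lemma \ref{lem:cramer}. We find that each $b_i$ is a finite sum of terms $r\mu$, with $r\in R_z$, $\mu\in\Mg\cap R_z^K$ and $w_z(\mu)\ge\gamma_i$. Lemma \ref{lem:toric}(iii) now applies, with $Q$ generated by $K^\times$ and these $\mu$.
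\end{proof}

We return to an arbitrary henselian field $K$.

\begin{prop}\label{prop:necessary}
If $(C,D)$ has a log regular model, then $K(P)/K$ is defectless for every $P\in D$.
\end{prop}
\begin{proof}
Let $P$ specialise to $z$, and put $L=K(P)$. By (L2), $\ord_P$ is non-zero on $\Mg$. So the rank in (L1) is $1$, we have $I=\m_z$, and the kernel of $\ord_P$ on $\Mg$ is $U_z$. Let $\bar R$ and $H$ be the images of $R_z$ and $Q\cap U_z$ in $L$. Every $O_K$-subalgebra of $O_L$ is local. So $\bar R$ is spanned over $O_K$ by $H\cap O_L$, and its maximal ideal is spanned by $H\cap\m_L$.

Let $h_1,\dots,h_e\in H$ represent $v_K(H)/\Gamma$. The elements of $H$ of value $0$ span a finite $O_K$-algebra, so finitely many of them, $r_j$, span it. Enumerate the products $h_ir_j$ as $b_\mu$. Each $h\in H$ is then a sum $\sum c_\mu b_\mu$ with $c_\mu\in K$ and $v_K(c_\mu b_\mu)\ge v_K(h)$.

Let $\theta_l\in\bar R$ lift a basis of $k(z)/k$, and let $W=\sum Kh_i\theta_l$. Each $r_j$ lies in $\sum O_K\theta_l$ modulo the maximal ideal. So $b_\mu\in W+\sum c_{\mu\nu}b_\nu$ with $v_K(c_{\mu\nu}b_\nu)>v_K(b_\mu)$. By Lemma \ref{lem:cramer} all $b_\mu$ lie in $W$, so $L=W$. Hence $[L:K]\le e\,[k(z):k]\le e(L/K)f(L/K)$.
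\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The point $(r,0)$ has residue field $K(r)$, so (b) implies (a) by Proposition \ref{prop:necessary}. The converse is Proposition \ref{prop:hypLR}.

The components of $\X$ are the extensions of the $v\in\Sigma$ to $K(x)(\sqrt f)$, and they are regular by Lemma \ref{lem:toric}(i). This gives (1). The annuli and marked discs of $\Y$ are the edges, so (2) follows from the three cases in Section \ref{sec:constr}. In each of those cases $\Mg/R^\times$ is generated by $U_z$, $\psi$ and $y$. As functions of the value $\lambda$ of $\psi$, their values are the constants in $\Gamma_\psi$, $\lambda$ and $\frac12(v_K(u)+m\lambda)$. Lemma \ref{lem:hartogs} then gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
For every prime $p$, Kuhlmann \cite{Ku1} constructs a henselian defectless field $K$ of characteristic $p$ and an immediate extension $K(X,Y)$ of transcendence degree one. It is defined by an equation $X^p-X+bY^p=a$, with $a,b\in K$, and $K$ is not existentially closed in it. Take $p=2$. The equation defines a smooth conic. It has no $K$-point, because an infinite field is existentially closed in a rational function field.

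Take distinct $a_1,\dots,a_g\in K$ and $\epsilon\in K^\times$. Let $C$ be the pull-back of the conic along $Y=x+\sum\epsilon/(x-a_i)$. This map is \'etale above $Y=\infty$, and the conic is \'etale over the affine $Y$-line, so $C$ is smooth. Geometrically it is an Artin--Schreier double cover of the $x$-line with $g+1$ simple poles, so it has genus $g$. Clearly $C(K)=\varnothing$. If $v_K(\epsilon)$ is large, Hensel's lemma embeds $K(C)$ in the henselisation of $K(X,Y)$. So $K(C)$ has a valuation $\zeta$ that is immediate over $K$.

Suppose that $(C,D)$ has a log regular model, and let $R$ be the local ring at the centre $z$ of $\zeta$. Then $k(z)=k$ and $U_z=K^\times R^\times$. So $\Mg/K^\times R^\times$ is free of rank $0$ or $1$.

In rank $0$, $R/\m_KR$ is a discrete valuation ring. A lift of a uniformiser is not in $M$, so it vanishes at a point $P$ specialising to $z$.

In rank $1$, write $\Mg=K^\times R^\times\tau^\Z$ with $\zeta(\tau-1)>0$. Neither $\tau$ nor $1/\tau$ lies in $R$, so some $v\in S(\tau)$ dominates $R$. An equation $\tau-1=cr\tau^j$, with $c\in K^\times$ and $r\in R^\times$, would give $v_K(c)=\zeta(\tau-1)>0$ and also $v_K(c)=v(\tau-1)=0$. So $\tau-1\notin\Mg$. By (L2) it therefore vanishes at a point $P\notin D$ specialising to $z$.

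In both cases the image of $R$ in $K(P)$ is a finite $O_K$-algebra, by (L2). Its maximal ideal is generated by $\m_K$ and its residue field is $k$. By Nakayama's lemma $K(P)=K$, a contradiction.
\end{proof}

\appendix
\section{Results used}
A family $(b_i)$ is \emph{orthogonal} for $w$ if $w(\sum c_ib_i)=\min w(c_ib_i)$ for all scalars $c_i$.
\begin{enumerate}
\item[(A1)] \cite[Theorem 1.1]{Ku2} Let $K$ be defectless. Give $K(\tau)$ a valuation that is divisorial, or for which the value of $\tau$ is not in $\GQ$. Then every extension of it to a finite extension of $K(\tau)$ has local (henselian) degree $ef$.
\item[(A2)] A maximal field $K$ is henselian and defectless. Every finite-dimensional $K$-subspace of a valued extension of $K$ has an orthogonal basis \cite[Proposition 12.1]{HHM}.
\item[(A3)] \cite{GMP2,GMP3} Let $K$ be henselian and $F/K$ a function field in one variable. Every finite non-empty set of divisorial valuations of $F$ equals $S(t)$ for some $t\in F$.
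\item[(A4)] \cite{Sei} Let $(R,\m)$ be a normal local domain and $g$ an element of its fraction field with $g,1/g\notin R$. Then $R[g]/\m R[g]$ is a polynomial ring in $g$ over $R/\m$.
\item[(A5)] (Zariski's main theorem, in the form of Peskine and Evans \cite{Ev}.) Let $R$ be integrally closed in $A$, and let $A$ be integral over a finitely generated $R$-subalgebra. If a prime $\mathfrak q$ of $A$ is both maximal and minimal in its fibre, then $A_{\mathfrak q}=R_{\mathfrak q\cap R}$.
\item[(A6)] If a finite-dimensional valued $K$-vector space has an orthogonal basis, then every subspace has one, and it extends to an orthogonal basis of the whole space (Gaussian elimination). In particular the valuation attains a maximum on each coset of a subspace. A defectless finite extension of $K$ has an orthogonal basis.
\end{enumerate}

\begin{thebibliography}{GMP3}
\bibitem[AHLS]{AHLS} P. Achinger, K. H\"ubner, M. Lara, J. Stix, \emph{Logarithmic geometry beyond fs}, arXiv:2411.13662.
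\bibitem[AK]{AK} K. Aghigh, S. K. Khanduja, \emph{On chains associated with elements algebraic over a henselian valued field}, Algebra Colloq. 12 (2005).
\bibitem[APZ]{APZ} V. Alexandru, N. Popescu, A. Zaharescu, \emph{A theorem of characterization of residual transcendental extensions of a valuation}, J. Math. Kyoto Univ. 28 (1988).
\bibitem[Dok]{Dok} T. Dokchitser, \emph{Models of curves over DVRs}, arXiv:1807.00025.
\bibitem[DL]{DL} A. Ducros, F. Loeser, \emph{Nash structure of curves over a valued field and tame henselian rationality}, arXiv:2608.00659.
\bibitem[Ev]{Ev} E. G. Evans, \emph{A generalization of Zariski's main theorem}, Proc. Amer. Math. Soc. 26 (1970).
\bibitem[GMP1]{GMP1} B. Green, M. Matignon, F. Pop, \emph{On valued function fields I}, Manuscripta Math. 65 (1989).
\bibitem[GMP2]{GMP2} B. Green, M. Matignon, F. Pop, \emph{On valued function fields II}, J. reine angew. Math. 412 (1990).
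\bibitem[GMP3]{GMP3} B. Green, M. Matignon, F. Pop, \emph{On the local Skolem property}, J. reine angew. Math. 458 (1995).
\bibitem[HHM]{HHM} D. Haskell, E. Hrushovski, D. Macpherson, \emph{Stable domination and independence in algebraically closed valued fields}, Cambridge University Press, 2008.
\bibitem[Kato]{Kato} K. Kato, \emph{Toric singularities}, Amer. J. Math. 116 (1994).
\bibitem[Ku1]{Ku1} F.-V. Kuhlmann, \emph{Elementary properties of power series fields over finite fields}, J. Symbolic Logic 66 (2001); arXiv:math/9807186.
\bibitem[Ku2]{Ku2} F.-V. Kuhlmann, \emph{Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. 362 (2010).
\bibitem[KW]{KW} S. Kunzweiler, S. Wewers, \emph{Integral differential forms for superelliptic curves}, arXiv:2003.12357.
\bibitem[Lip]{Lip} J. Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. 107 (1978).
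\bibitem[Liu]{Liu} Q. Liu, \emph{Desingularization of double covers of regular surfaces}, arXiv:2504.16808.
\bibitem[Mus]{Mus} S. Muselli, \emph{Regular models of hyperelliptic curves}, arXiv:2206.10420.
\bibitem[OS]{OS} A. Obus, P. Srinivasan, \emph{Minimal regular normal crossings models of superelliptic curves}, arXiv:2506.24091.
\bibitem[Sei]{Sei} A. Seidenberg, \emph{A note on the dimension theory of rings}, Pacific J. Math. 3 (1953).
\bibitem[Te1]{Te1} M. Temkin, \emph{On local properties of non-Archimedean analytic spaces II}, Israel J. Math. 140 (2004).
\bibitem[Te2]{Te2} M. Temkin, \emph{Stable modification of relative curves}, J. Algebraic Geom. 19 (2010).
\end{thebibliography}

\end{document}
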